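\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[T1]{fontenc}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Semiclassical hypoelliptic estimates by compactness]{A short proof of semiclassical hypoelliptic estimates with a big loss of derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Parmeggiani and Pravda-Starov characterized, in terms of an explicit finite matrix, the semiclassical a priori estimates with a big loss of derivatives at a doubly characteristic point. We give a short proof of their theorem, based on the sharp G{\aa}rding inequality, a weak limit and a finite geometric series. The proof also compares the best constants in the estimates for the operator and for the matrix.
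\end{abstract}

\maketitle

\section{Introduction}

The resolvent of a non-selfadjoint operator is not controlled by the distance to the spectrum. This can already be seen on the complex harmonic oscillator~\cite{Da}, and it makes resolvent bounds a separate problem from the location of eigenvalues. For semiclassical operators with double characteristics, such as those of kinetic theory~\cite{HSS}, both problems are approached by comparison with a quadratic differential operator.

The spectrum of an elliptic quadratic operator was computed by Sj\"ostrand~\cite{Sj}. Building on~\cite{HSS}, Hitrik and Pravda-Starov~\cite{HP1,HP2} showed that the quadratic model governs the spectrum in discs of radius $\mathcal{O}(h)$, even when the model is only partially elliptic. They obtained complete expansions of the eigenvalues, and a resolvent bound $\mathcal{O}(h^{-1})$ at distances of order $h$ from them. Polynomial bounds in slightly larger discs are due to Viola~\cite{Vi}, and the bound $\mathcal{O}(h^{-1})$ was recently extended to a wider class of symbols by Malkov~\cite{Ma}.

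Close to the eigenvalues of the model, the higher Taylor coefficients of the symbol come into play. For an elliptic model, Parmeggiani and Pravda-Starov~\cite{PPS} proved that a lower bound of size $h^{1+N_0/2}$ holds for the operator exactly when it holds for an explicit matrix built from these coefficients. The purpose of this article is to give a simpler proof of that theorem, with the same hypotheses, the same matrix and the same uniformity in the spectral parameter.

\section{Setting of the analysis}\label{setting}

We write $X=(x,\xi)\in\rr^{2n}$ and $\langle X\rangle=(1+|X|^2)^{1/2}$. The norm and scalar product of $L^2=L^2(\rr^n)$ are denoted by $\|\cdot\|$ and $(\cdot,\cdot)$, and the Schwartz space by $\mathscr{S}$. The class $S(\langle X\rangle^m)$ consists of the symbols $a(X;h)$, smooth in $X$, such that $|\partial_X^\alpha a|\leq C_\alpha\langle X\rangle^m$ for every $\alpha$, uniformly in $0<h\leq 1$. The Weyl quantization is
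$$a^wu(x)=\frac{1}{(2\pi)^n}\int_{\rr^{2n}}e^{i(x-y)\cdot\xi}a\Big(\frac{x+y}{2},\xi;h\Big)u(y)\,dy\,d\xi.$$

The operator under study is $P=p^w(x,hD_x;h)$, where
\begin{equation}\label{expansion}
p(X;h)-\sum_{j<N}h^jp_j(X)\in h^NS(1)\quad\text{for all }N\geq 0,
\end{equation}
with symbols $p_j\in S(1)$ that do not depend on $h$. The principal symbol is required to satisfy
\begin{equation}\label{positive}
\re p_0\geq 0,\qquad (\re p_0)^{-1}(\{0\})=\{0\},\qquad \liminf_{|X|\to\infty}\re p_0(X)>0,
\end{equation}
and
\begin{equation}\label{double}
p_0(X)=q(X)+\mathcal{O}(|X|^3),\quad X\to 0,
\end{equation}
where $q$ is a complex-valued quadratic form which is elliptic:
\begin{equation}\label{elliptic}
q(X)\neq 0\quad\text{for all }X\in\rr^{2n}\setminus\{0\}.
\end{equation}
Thus $\re q\geq 0$, but $\re q$ may be degenerate.

The results of~\cite{HP1} bound $P-hz$ from below by a multiple of $h$ when $z$ is bounded and stays away from the set
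$$\Sigma=p_1(0)+\mathrm{Spec}(q^w).$$
The case when $z$ tends to a point $z_0\in\Sigma$ is treated in~\cite{PPS} by a Grushin reduction, in the line of Sj\"ostrand~\cite{Sj} and of Parenti and Parmeggiani~\cite{PP}. That proof has three technical parts. First, the partial inverse of $Q=q^w+p_1(0)-z_0$ is shown to be a pseudodifferential operator of order $-2$. Next, right and left approximate solutions are built by two recursions, and a combinatorial lemma shows that they lead to the same matrix. Finally, the Taylor remainders are estimated in operator norm, by means of a cutoff with a large parameter, two lemmas of symbolic calculus, a commutator bound and an elliptic estimate.

The proof below needs none of these three parts. After rescaling, one application of the sharp G{\aa}rding inequality shows that normalized approximate null vectors cannot tend weakly to zero. Their weak limits lie in $\operatorname{Ker}Q$, so the rescaled operator is bounded from below on $(\operatorname{Ker}Q)^\perp$. In this argument the Taylor remainders act only on fixed Schwartz functions, where their polynomial growth is harmless, and no symbols are composed. The finitely many remaining directions are covered by one family of quasimodes, given by a closed formula and used for both implications. The price is that one constant is obtained by contradiction and is not explicit.

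Each of these tools has a history. The closest precedent for Lemma~\ref{compact} is an estimate of Krupchyk and Uhlmann~\cite[Proposition~2.3]{KU}, which they derive from the sharp G{\aa}rding inequality when $\re q$ is positive definite. Reducing to that case by a complex factor is classical for quadratic forms~\cite{Fi,Sj}, and so is deducing compactness from localization in $x$ and in $\xi$~\cite{Pe}. The exclusion of weakly null sequences in Lemma~\ref{coercive} is the idea behind the stability theory of Vock and Hunziker~\cite{VH}. The quasimodes of Lemma~\ref{quasi} agree, up to negligible terms, with the right approximate solutions of~\cite{PPS}. We write them as the usual Neumann series of a perturbed Grushin problem, and conclude by a form of the Schur complement argument; see~\cite{SZ} for both. What is new here is the way these tools are combined to prove the theorem.

The theorem is stated in Section~\ref{statement}, illustrated in Section~\ref{cases} and proved in Section~\ref{proof}. The three classical facts on which the proof relies, labelled (A1)--(A3), are stated in the Appendix (Section~\ref{appendix}). No result of~\cite{PPS} is used.

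\section{Statement of the main result}\label{statement}

Fix an integer $N_0\geq 1$ and a point $z_0\in\Sigma$, and set $J=2N_0+2$. The spectral parameter is
$$z(h)=\sum_{k=0}^{J}z_kh^{k/2},\qquad (z_1,\dots,z_J)\in\Omega,$$
where $\Omega$ is any compact subset of $\cc^J$. With $[\,\cdot\,]$ denoting the integer part, we introduce the polynomials
\begin{equation}\label{ak}
a_k(X)=\sum_{\substack{2j+|\alpha|=k+2\\ 0\leq j\leq 1+[N_0/2],\ |\alpha|\leq N_0+2}}\frac{p_j^{(\alpha)}(0)}{\alpha!}X^\alpha-z_k,\qquad 0\leq k\leq J.
\end{equation}
By (A3), the operators
$$Q=a_0^w=q^w+p_1(0)-z_0,\qquad Q^*=\overline{a_0}^{\,w}$$
are Fredholm of index $0$ from
$$B=\{u\in L^2;\ x^\alpha D_x^\beta u\in L^2\text{ for }|\alpha+\beta|\leq 2\}$$
to $L^2$. Their kernels $V_1=\operatorname{Ker}Q$ and $V_2=\operatorname{Ker}Q^*$ are subspaces of $\mathscr{S}$ of the same finite dimension $d\geq 1$, and $\operatorname{Ran}Q=V_2^\perp$. We choose orthonormal bases $\phi_1,\dots,\phi_d$ of $V_1$ and $\psi_1,\dots,\psi_d$ of $V_2$, and denote by $\Pi$ the orthogonal projection onto $V_2$. The partial inverse $S:L^2\to B$ of $Q$ is defined by
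\begin{equation}\label{S}
Su\in V_1^\perp,\qquad QSu=u-\Pi u.
\end{equation}
If $u\in\mathscr{S}$, then $QSu\in\mathscr{S}$, hence $Su\in\mathscr{S}$ by (A3). We may therefore define $d\times d$ matrices $A_1,\dots,A_J$ by their entries
\begin{equation}\label{Aj}
A^{(j)}_{k,l}=\sum_{i=1}^j(-1)^i\sum_{\substack{k_1,\dots,k_i\geq 1\\ k_1+\dots+k_i=j}}\big(a_{k_1}^wSa_{k_2}^wS\cdots Sa_{k_i}^w\phi_l,\psi_k\big),
\end{equation}
and set
$$E_\pm=\sum_{j=1}^Jh^{1+\frac j2}A_j.$$
For a bounded operator $A$ between Hilbert spaces, we write
$$\mu(A)=\inf_{\|u\|=1}\|Au\|.$$
The equivalence in the following statement is~\cite[Theorem~3.1]{PPS}. The inequalities~(\ref{comparison}) are the form in which we prove it.

\begin{theorem}\label{main}
Assume \textup{(\ref{expansion})--(\ref{elliptic})}. The following conditions are equivalent.
\begin{itemize}
\item[$(i)$] There are $c_0>0$ and $0<h_0\leq 1$ such that
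$$\|Pu-hz(h)u\|\geq c_0h^{\frac{N_0}{2}+1}\|u\|$$
for all $u\in L^2$, $0<h\leq h_0$ and $(z_1,\dots,z_J)\in\Omega$.
\item[$(ii)$] There are $c_0>0$ and $0<h_0\leq 1$ such that
$$|E_\pm u_-|\geq c_0h^{\frac{N_0}{2}+1}|u_-|$$
for all $u_-\in\cc^d$, $0<h\leq h_0$ and $(z_1,\dots,z_J)\in\Omega$.
\end{itemize}
More precisely, there is $C>0$ such that, for $h$ small and uniformly on $\Omega$,
\begin{equation}\label{comparison}
(1-Ch^{\frac12})\mu(E_\pm)-Ch^{\frac{N_0+3}{2}}\leq\mu\big(P-hz(h)\big)\leq\mu(E_\pm)+Ch^{\frac{N_0+3}{2}}.
\end{equation}
\end{theorem}

\section{Some study cases}\label{cases}

In two of the situations considered in~\cite[Section~4]{PPS}, the inequalities~(\ref{comparison}) turn the a priori estimates into asymptotic formulas. This section is not used in the proof.

\subsection{Loss of $3/2$ derivatives}
Take $N_0=1$. Since $E_\pm=h^{3/2}A_1+\mathcal{O}(h^2)$, we get
$$\mu\big(P-hz(h)\big)=h^{3/2}\mu(A_1)+\mathcal{O}(h^2).$$
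Thus $(i)$ holds exactly when $A_1$ is invertible at every point of $\Omega$. The supremum of the admissible constants $c_0$ is then $\min_\Omega\mu(A_1)$.

\subsection{Case $d=1$}
Here $A_j$ is a scalar, and $A_j-(\phi_1,\psi_1)z_j$ depends only on $z_1,\dots,z_{j-1}$. If $(\phi_1,\psi_1)\neq 0$, the triangular system $A_1=\dots=A_{N_0}=0$ has a unique solution $\tilde z_1,\dots,\tilde z_{N_0}$. When $z_j=\tilde z_j$ for $1\leq j<N_0$, we obtain
$$\mu\big(P-hz(h)\big)=|(\phi_1,\psi_1)|\,|z_{N_0}-\tilde z_{N_0}|\,h^{\frac{N_0}{2}+1}+\mathcal{O}\big(h^{\frac{N_0+3}{2}}\big).$$

\section{Proof of Theorem~\ref{main}}\label{proof}

Since $h^{(N_0+3)/2}=o(h^{N_0/2+1})$, the equivalence follows from~(\ref{comparison}), which we now prove. All constants, and all smallness conditions on $h$, are uniform on $\Omega$. Put
$$\eps=h^{1/2},\qquad \delta=\eps^{N_0+1},\qquad W=\sum_{k=1}^J\eps^ka_k^w.$$
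The unitary dilation $u\mapsto\eps^{n/2}u(\eps\,\cdot)$ transforms $h^{-1}P-z(h)$ into the bounded operator
$$L=h^{-1}p(\eps X;h)^w-z(h).$$
Let $M:V_1\to V_2$ be the linear map with matrix $h^{-1}E_\pm$ in the bases $(\phi_l)$ and $(\psi_k)$; its norm is $\mathcal{O}(\eps)$. After division by $h$, the inequalities~(\ref{comparison}) read
\begin{equation}\label{goal}
(1-C\eps)\mu(M)-C\delta\leq\mu(L)\leq\mu(M)+C\delta.
\end{equation}

Taylor's formula with integral remainder gives
$$h^{j-1}p_j(\eps X)=\sum_{|\alpha|\leq N_0+2}\eps^{2j+|\alpha|-2}\,\frac{p_j^{(\alpha)}(0)}{\alpha!}X^\alpha+\delta h^j\sum_{|\alpha|=N_0+3}X^\alpha b_{j,\alpha}(\eps X),$$
with $b_{j,\alpha}\in S(1)$. The negative powers of $\eps$ have zero coefficients, by~(\ref{double}). We sum over $0\leq j\leq 1+[N_0/2]$, and note that the rest of the expansion~(\ref{expansion}) contributes an element of $h^{1+[N_0/2]}S(1)\subset\delta S(1)$. In view of~(\ref{ak}),
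\begin{equation}\label{taylor}
L=Q+W+\delta r^w\quad\text{on }\mathscr{S},\qquad r\in S(\langle X\rangle^{N_0+3}),
\end{equation}
with $r$ independent of $z_1,\dots,z_J$. Taking complex conjugates of the symbols and using (A1), we find
\begin{equation}\label{adjoint}
\|L^*f-Q^*f\|\leq C_f\,\eps\quad\text{for each }f\in\mathscr{S}.
\end{equation}
In particular $\|L^*\psi_k\|\leq C\eps$. Since $\Pi Lu=\sum_k(u,L^*\psi_k)\psi_k$, it follows that
\begin{equation}\label{PiL}
\|\Pi Lu\|\leq C\eps\|u\|,\qquad u\in L^2.
\end{equation}

The first lemma is the only place where~(\ref{positive}) enters the argument.

\begin{lemma}\label{compact}
There is a fixed compact operator $T$ on $L^2$ such that, for $h$ small,
$$\|u\|\leq\|Lu\|+2\|Tu\|,\qquad u\in L^2.$$
\end{lemma}

\begin{proof}
Let $g(x)=|x|^2/(1+|x|^2)$. We first find $\omega\in\cc$ such that
\begin{equation}\label{rotation}
\re\big(\omega p_0(x,\xi)\big)\geq g(x)+g(\xi),\qquad (x,\xi)\in\rr^{2n}.
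\end{equation}
The zero set of $\re q\geq 0$ is a linear subspace. By~(\ref{elliptic}), the form $\im q$ has no nontrivial zero on this subspace, so $\sigma\im q$ is positive definite there for some $\sigma=\pm1$. The open sets $\{t\re q+\sigma\im q>0\}$, $t>0$, increase with $t$ and cover the unit sphere, so one of them contains it. For this $t$, (\ref{double}) provides $c,\rho>0$ with
$$t\re p_0(X)+\sigma\im p_0(X)\geq c|X|^2,\qquad |X|\leq\rho.$$
This remains true when $t$ is increased. For $|X|\geq\rho$, the left-hand side is at least $1$ once $t$ is large, because $\im p_0$ is bounded and $\re p_0$ has a positive lower bound there by~(\ref{positive}). As $g(x)+g(\xi)\leq\min(|X|^2,2)$, a large positive multiple $\omega$ of $t-i\sigma$ satisfies~(\ref{rotation}).

Apply the sharp G{\aa}rding inequality (A2) to the difference of the two sides of~(\ref{rotation}), and divide by $h$. Since $L-h^{-1}p_0(\eps X)^w$ is uniformly bounded on $L^2$ by (A1), there is $C_1>0$ such that
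\begin{align*}
h^{-1}\big(g(\eps x)u,u\big)+h^{-1}\big(g(\eps D_x)u,u\big)&\leq\re(\omega Lu,u)+C\|u\|^2\\
&\leq C_1^2\big(\|Lu\|+\|u\|\big)^2.
\end{align*}
Let $R=4C_1$, let $\chi$ be the indicator function of the ball $\{|x|\leq R\}$, and set $T=\chi(x)\chi(D_x)$. This operator is compact, its kernel being square integrable. For $h\leq R^{-2}$ we have $h^{-1}g(\eps x)\geq\frac12R^2(1-\chi(x))$, and likewise in the variable $\xi$. Therefore
\begin{align*}
\|u-Tu\|&\leq\|(1-\chi(x))u\|+\|(1-\chi(D_x))u\|\\
&\leq\frac{2C_1}{R}\big(\|Lu\|+\|u\|\big)=\frac12\big(\|Lu\|+\|u\|\big),
\end{align*}
and the lemma follows from the triangle inequality.
\end{proof}

On $V_1^\perp$, the compact term can be removed.

\begin{lemma}\label{coercive}
There is $C>0$ such that, for $h$ small,
$$\|w\|\leq C\|Lw\|,\qquad w\in V_1^\perp.$$
\end{lemma}

\begin{proof}
Otherwise there are $h_\nu\to 0$, points of $\Omega$ and unit vectors $w_\nu\in V_1^\perp$ such that the corresponding operators satisfy $\|L_\nu w_\nu\|\to 0$. Passing to a subsequence, we may assume that $w_\nu$ converges weakly to some $w\in V_1^\perp$. By~(\ref{adjoint}),
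$$(w,Q^*f)=\lim_\nu\,(w_\nu,L_\nu^*f)=\lim_\nu\,(L_\nu w_\nu,f)=0,\qquad f\in\mathscr{S}.$$
Thus $Qw=0$ in the sense of distributions, and $w\in V_1$ by (A3). Hence $w=0$. Since $T$ is compact, $\|Tw_\nu\|\to 0$, which contradicts Lemma~\ref{compact}.
\end{proof}

We next correct the elements of $V_1$ so that $L$ acts on them as $-M$.

\begin{lemma}\label{quasi}
For $\phi\in V_1$, set $U\phi=\sum_{i=0}^J(-SW)^i\phi$. Then
$$U\phi-\phi\in V_1^\perp,\qquad\|U\phi-\phi\|\leq C\eps\|\phi\|,\qquad\|LU\phi+M\phi\|\leq C\delta\|\phi\|.$$
\end{lemma}

\begin{proof}
By linearity we may take $\phi=\phi_l$. The first assertion holds because $S$ takes its values in $V_1^\perp$. Each $(-SW)^i\phi_l$ is a polynomial in $\eps,z_1,\dots,z_J$, divisible by $\eps^i$, whose coefficients are fixed Schwartz functions. This gives the second assertion and, by (A1), the bound $\|r^wU\phi_l\|\leq C$.

Since $Q\phi_l=0$ and $QS=1-\Pi$, we have
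$$QU\phi_l=(\Pi-1)\sum_{i=1}^JW(-SW)^{i-1}\phi_l.$$
Adding $WU\phi_l$, we obtain
$$(Q+W)U\phi_l=\Pi\sum_{i=1}^JW(-SW)^{i-1}\phi_l+W(-SW)^J\phi_l.$$
The last term is $\mathcal{O}(\eps^{J+1})$ in $L^2$. In the first term on the right, the coefficient of $\eps^j\psi_k$ for $1\leq j\leq J$ is $-A^{(j)}_{k,l}$, by the definition~(\ref{Aj}). Hence $(Q+W)U\phi_l=-M\phi_l+\mathcal{O}(\eps^{J+1})$, and~(\ref{taylor}) yields the third assertion.
\end{proof}

We can now prove~(\ref{goal}). Choose a unit vector $\phi\in V_1$ with $\|M\phi\|=\mu(M)$. By Lemma~\ref{quasi}, $U\phi-\phi$ is orthogonal to $\phi$, so that $\|U\phi\|\geq 1$ and
$$\mu(L)\leq\|LU\phi\|\leq\mu(M)+C\delta.$$
This is the upper bound.

For the lower bound, let $u\in L^2$ be a unit vector and let $\phi$ now denote its orthogonal projection onto $V_1$. By Lemma~\ref{quasi}, the vector $w=u-U\phi$ belongs to $V_1^\perp$, and $v=Lw-M\phi=Lu-(LU\phi+M\phi)$ satisfies
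\begin{equation}\label{v}
\|v\|\leq\|Lu\|+C\delta.
\end{equation}
Since $M\phi\in V_2$, we have $M\phi=\Pi Lw-\Pi v$. Thus~(\ref{PiL}) and Lemma~\ref{coercive} give
$$\|M\phi\|\leq\|v\|+C\eps\|w\|,\qquad\|w\|\leq C\big(\|v\|+\|M\phi\|\big).$$
For small $\eps$, these two inequalities imply
$$\|w\|\leq C\|v\|,\qquad\|M\phi\|\leq(1+C\eps)\|v\|.$$
Finally, multiply the inequality $1=\|U\phi+w\|\leq(1+C\eps)\|\phi\|+\|w\|$ by $\mu(M)$. As $\mu(M)\|\phi\|\leq\|M\phi\|$ and $\mu(M)\leq C\eps$, we get
$$\mu(M)\leq(1+C\eps)\|M\phi\|+C\eps\|w\|\leq(1+C'\eps)\|v\|.$$
Together with~(\ref{v}), this shows that $(1-C'\eps)\mu(M)\leq\|Lu\|+C\delta$. Taking the infimum over $u$ gives the lower bound in~(\ref{goal}), and Theorem~\ref{main} is proved.\qed

\section{Appendix}\label{appendix}

We state here the classical results used above.

\medskip
\noindent\textbf{(A1) Continuity of the Weyl quantization} (\cite[Chapter~7]{DS}; \cite[Theorems~4.16 and~4.23]{Zw}). If $a\in S(\langle X\rangle^m)$, then $a^w$ maps $\mathscr{S}$ into itself, its formal adjoint is $\overline{a}^{\,w}$, and $\|a^wf\|\leq C_f$ for each $f\in\mathscr{S}$. If $a\in S(1)$, then $a^w$ is bounded on $L^2$. Both bounds depend on $a$ only through finitely many of its seminorms, and so are uniform in $h$.

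\medskip
\noindent\textbf{(A2) The sharp G{\aa}rding inequality} (\cite[Chapter~7]{DS}; \cite[Theorem~4.32]{Zw}). If $a\in S(1)$ and $a\geq 0$, then
$$\big(a(h^{1/2}X)^wu,u\big)\geq-Ch\|u\|^2,\qquad u\in L^2.$$
We recall the standard derivation from (A1). Let $b(X)=a(h^{1/2}X)$ and $G(X)=\pi^{-n}e^{-|X|^2}$. The Weyl quantization of each translate of $G$ is a positive multiple of the orthogonal projection onto a coherent state, so $(b*G)^w\geq 0$. Since $G$ is even and has integral $1$, Taylor's formula gives $b*G-b\in hS(1)$, and (A1) applies to this difference.

\medskip
\noindent\textbf{(A3) Elliptic quadratic operators.} Let $q$ satisfy $\re q\geq 0$ and~(\ref{elliptic}), and let $\lambda\in\cc$. Then $q^w-\lambda:B\to L^2$ is Fredholm of index $0$, and its range is the orthogonal complement of the kernel of $\overline{q}^{\,w}-\overline{\lambda}$ (\cite[Lemma~3.1]{Ho}; \cite[Theorem~3.5]{Sj}). Moreover, since $|q(X)|\geq c|X|^2$, global elliptic regularity~\cite[\S 25]{Sh} applies:
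$$u\in\mathscr{S}'(\rr^n),\quad(q^w-\lambda)u\in\mathscr{S}\quad\Longrightarrow\quad u\in\mathscr{S}.$$
These statements concern only the $h$-independent model, and are already needed to define the matrix $E_\pm$.

\end{document}
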